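\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\newcommand{\BD}{\operatorname{bd}}
\newcommand{\BEXP}{\operatorname{b-exp}}
\newcommand{\BH}{\operatorname{bh}_1}
\newcommand{\CL}{\operatorname{cl}}
\newcommand{\CONV}{\operatorname{conv}}
\newcommand{\DIAM}{\operatorname{diam}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}^{n-1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Ball hulls of ball exposed points]{MINKOWSKI SPACES IN WHICH BALL CONVEX BODIES ARE GENERATED BY THEIR BALL EXPOSED POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ball hull of a subset of a finite dimensional normed space is the intersection of the unit balls that cover it. Jahn, Martini and Richter proved that, if the norm is strictly convex, then every ball convex body of circumradius less than one is the ball hull of its ball exposed points. We determine the exact range of this theorem: it holds if and only if the segments in the unit sphere cover a set of surface measure zero. The unit ball need not be symmetric. More generally, the ball exposed faces of dimension at most $k$ decide which subsets generate a body precisely when the faces of the unit ball of dimension larger than $k$ cover a null set. As an application we characterize the normed spaces in which every complete set is the unique completion of exactly one minimal convex body.
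\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Straszewicz, a convex body in $\bR^n$ is the closed convex hull of its exposed points. If half-spaces are replaced by the unit balls of a Minkowski space, one obtains ball hulls, ball convex bodies, and ball exposed points and faces, and one may ask for the corresponding formula
\begin{equation}\label{eq_main}
K=\BH(\BEXP(K)).
\end{equation}
Jahn, Martini and Richter \cite{JMR} studied this for ball convex bodies $K$ of circumradius less than $1$. They showed that a closed subset of $K$ has ball hull $K$ if and only if it meets all ball exposed faces of $K$ \cite[Theorem~3]{JMR}. For strictly convex norms they proved \eqref{eq_main}, together with the uniqueness of the minimal closed set whose ball hull is $K$ \cite[Theorem~4]{JMR}. They observed that the latter statements fail for the maximum norm, and they asked which of their results survive for non-symmetric unit balls.

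In this article we find all spaces, symmetric or not, in which these statements hold. The answer is measure theoretic: \emph{formula \eqref{eq_main} holds for all such $K$ if and only if the union of the segments in the unit sphere has surface measure zero}, and the same condition is equivalent to the uniqueness of minimal representations (Theorem~\ref{thm_points}). In the plane this is strict convexity. In every dimension $n\ge3$ it is strictly weaker, and it is not implied by the union of the segments being nowhere dense. The result rests on Theorem~\ref{thm_faces}, which gives, for every space, the least $k$ such that only ball exposed faces of dimension at most $k$ have to be met. The two theorems of \cite{JMR} quoted above are contained in the cases $k=n-1$ and $k=0$. Finally, we show that in normed spaces any failure of \eqref{eq_main} is already visible on complete sets (Theorem~\ref{thm_complete}). This determines the spaces in which a problem on completions from \cite{MPS} always has a unique solution; uniqueness was known for strictly convex norms \cite[Section~7]{JMR}.

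Both directions use an inequality between surface area measures (Proposition~\ref{prop_area}). For the necessity of our condition we combine it with Minkowski's existence theorem. This produces ball convex bodies from which a prescribed open set of normals of small measure has been removed.

Let us describe related work. Theorems of Krein--Milman type for intersections of Euclidean balls, and of translates of so-called generating sets, are due to Polovinkin and Balashov \cite{Pol,BP}. Extremal points in the Euclidean case are studied in detail in \cite{AF}, and \cite{BLN} is a recent survey. Ball convexity with respect to an arbitrary convex body is developed in \cite{LNT}, and its facial structure in \cite{MM}. The duality between a set and its Minkowski difference with the unit ball is standard; see \cite[Section~3.1]{Sch} and \cite[Section~2]{MM}. The identity in Lemma~\ref{lem_contact}(b) is familiar from the theory of inner parallel bodies \cite{SY}. The comparison of measures on a contact set in Proposition~\ref{prop_area} is a geometric form of Aleksandrov's comparison argument for the Monge--Amp\`ere equation. Our removal of normals is similar in spirit to the collapsing of sets of small measure behind G\'asp\'ar's solution of Laczkovich's Lipschitz mapping problem \cite{Gas}, whose results we do not use.

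\section{Definitions and notations}

Throughout, $n\ge2$. A \emph{convex body} is a non-empty compact convex subset of $\bR^n$. We fix a convex body $B$ with the origin $o$ in its interior and put $\|x\|=\min\{\lambda\ge0:x\in\lambda B\}$. Then $(\bR^n,\|\cdot\|)$ is a \emph{generalized Minkowski space} with unit ball $B$, and a \emph{Minkowski space} if $B=-B$. Symmetry is assumed only in Section~\ref{sec_complete}.

We adopt the terminology of \cite{JMR}. The \emph{ball hull} $\BH(S)$ of $S\subseteq\bR^n$ is the intersection of all translates of $B$ that contain $S$. A non-empty bounded set $K$ with $K=\BH(K)$ is a \emph{b-convex body}. A set is \emph{b-bounded} if it lies in a translate of $rB$ for some $r\in(0,1)$. If $K\subseteq B+x$ and $K\cap\BD(B+x)\neq\emptyset$, then this intersection is an \emph{exposed b-face} of $K$. It need not be convex, and its \emph{dimension} is that of its affine hull. The points $x$ for which $\{x\}$ is an exposed b-face form the set $\BEXP(K)$ of \emph{b-exposed points}. We say that $S$ \emph{generates} $K$ if $\BH(S)=K$.

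We also use a scalar product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, unit sphere $\bS$ and Hausdorff measure $\cH$. For a non-empty compact set $X$, $u\in\bS$ and $\omega\subseteq\bS$, let
$$
h(X,u)=\max_{x\in X}\langle u,x\rangle,\qquad F(X,u)=\{x\in X:\langle u,x\rangle=h(X,u)\},
$$
and $\tau(X,\omega)=\bigcup_{u\in\omega}F(X,u)$. Both $h(\cdot,u)$ and $F(\cdot,u)$ are additive under Minkowski addition, and $\tau(X,\omega)$ is compact if $\omega$ is. If $L$ is a convex body with interior points and $y\in F(L,u)$, then $u$ is a \emph{normal} of $L$ at $y$. A boundary point with only one normal is \emph{regular}. We denote by $E(L)$ the closure of the set of normals at regular points of $L$.

The surface area measure of a convex body $L$, a finite Borel measure on $\bS$, is denoted by $\sigma_L$. We need the following classical facts; see \cite[Sections 2.2, 4.2, 5.1 and 8.2]{Sch}.
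\begin{enumerate}[label=(F\arabic*)]
\item If $\INT(L)\ne\emptyset$, then $\cH$-almost all points of $\BD(L)$ are regular. In particular, regular points are dense in $\BD(L)$. Moreover, $L$ is the intersection of its supporting half-spaces at regular points.
\item If $\INT(L)\neq\emptyset$, then $\sigma_L(\omega)=\cH(\tau(L,\omega))$ for Borel sets $\omega$, and the volume of $L$ is $\frac1n\int h(L,u)\,d\sigma_L(u)$. The surface area $\sigma_L(\bS)$ is increasing in $L$ and homogeneous of degree $n-1$.
\item $\sigma_{L+L'}\ge\sigma_L+\sigma_{L'}$, since the remaining terms in the expansion of $\sigma_{L+L'}$ into mixed area measures are non-negative.
\item (Minkowski's existence theorem.) A finite Borel measure $\nu$ on $\bS$ that satisfies $\int u\,d\nu(u)=o$ and is not concentrated on a great subsphere is the surface area measure of a convex body with interior points.
\end{enumerate}

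For $k\in\{0,\dots,n-1\}$, put
$$
N_k=\{u\in\bS:\dim F(B,u)>k\}.
$$
This is a countable union of compact sets, since the $u$ for which $F(B,u)$ contains a $(k+1)$-dimensional Euclidean ball of radius $1/j$ form a closed set. We define the \emph{essential face dimension} of $B$ by
$$
d(B)=\min\{k:\sigma_B(N_k)=0\}.
$$
Thus $d(B)\le k$ means that the faces $F(B,u)$ of dimension larger than $k$ cover an $\cH$-null set, and always $d(B)\le n-1$. We call $B$ \emph{strictly convex almost everywhere} if $d(B)=0$, that is, if the union of all non-degenerate segments in $\BD(B)$ is $\cH$-null.

Finally, for $S\subseteq\bR^n$ and $y\in\bR^n$, let
$$
S^*=\{y\in\bR^n:S+y\subseteq B\},\qquad \Phi(S,y)=\{x\in S:x+y\in\BD(B)\}.
$$
Two lemmas collect the elementary properties of these notions.

\begin{lemma}\label{lem_normals}
Let $L$ be a convex body with interior points. Then $E(L)$ is the support of $\sigma_L$, and every boundary point of $L$ has a normal in $E(L)$.
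\end{lemma}

\begin{proof}
The set $\tau(L,\bS\setminus E(L))$ contains no regular point, so $\sigma_L$ is concentrated on $E(L)$. An open set $V\subseteq\bS$ that meets $E(L)$ contains the normal at some regular point $y$. Then $\tau(L,V)$ contains $\BD(L)\setminus\tau(L,\bS\setminus V)$, which is a neighborhood of $y$ in $\BD(L)$. Hence $\sigma_L(V)>0$. For the second claim, approximate a boundary point by regular points and take an accumulation point of their normals.
\end{proof}

\begin{lemma}\label{lem_dual}
Let $S\subseteq\bR^n$ be non-empty.
\begin{enumerate}[label=(\alph*)]
\item $\BH(S)=S^{**}$ and $S^*=(\CL(\CONV(S)))^*=(\BH(S))^*$. Hence $S$ generates a b-convex body $K$ if and only if $S^*=K^*$.
\item If $r,t>0$ and $r+t=1$, then $(rB+tS)^*=tS^*$.
\item If $S$ is b-bounded, then $S^*$ is a convex body with interior points and $\BH(S)$ is a b-bounded b-convex body.
\item If $S$ is compact and $y\in S^*$, then $y\in\BD(S^*)$ if and only if $\Phi(S,y)\ne\emptyset$. Hence the exposed b-faces of a b-convex body $K$ are the sets $\Phi(K,y)$ with $y\in\BD(K^*)$.
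\end{enumerate}
\end{lemma}

\begin{proof}
The translates of $B$ containing $S$ are the sets $B-y$, $y\in S^*$. This gives (a). Comparing support functions, we see that $rB+z\subseteq B$ if and only if $z\in tB$. So $rB+tS+y\subseteq B$ if and only if $tS+y\subseteq tB$, which is (b). In (c) we may assume that $S\subseteq rB$ with $r\in(0,1)$. Then the compact convex set $S^*=\bigcap_{x\in S}(B-x)$ contains $(1-r)B$, and $S^{**}\subseteq((1-r)B)^*=rB$. For (d), if the compact set $S+y$ lies in $\INT(B)$, then $y\in\INT(S^*)$. If instead $x\in\Phi(S,y)$ and $v$ is a normal of $B$ at $x+y$, then $y+\lambda v\notin S^*$ for all $\lambda>0$.
\end{proof}

\section{Normals and surface area measures of dual bodies}

The ball hull of a set depends on its support function only in the directions from $E(S^*)$. We make this precise, and then we compare the surface area measures of $S^*$ and $B$.

\begin{lemma}\label{lem_contact}
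Let $S$ be non-empty, compact and b-bounded.
\begin{enumerate}[label=(\alph*)]
\item If $y$ is a regular point of $S^*$ with normal $u$, then $\Phi(S,y)=F(S,u)$.
\item For every $u\in E(S^*)$,
$$
h(S,u)+h(S^*,u)=h(B,u)\quad\mbox{and}\quad F(S,u)+F(S^*,u)\subseteq F(B,u).
$$
\item For every $y\in\BD(S^*)$, there is $u\in E(S^*)$ such that $F(S,u)\subseteq\Phi(S,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ and $u$ be as in (a), and let $x$ belong to the non-empty set $\Phi(S,y)$. Since $x+S^*\subseteq B$, any normal of $B$ at $x+y$ is a normal of $S^*$ at $y$, and so it equals $u$. Using $S+S^*\subseteq B$, we get
$$
h(B,u)=\langle u,x\rangle+\langle u,y\rangle\le h(S,u)+h(S^*,u)\le h(B,u).
$$
Thus $x\in F(S,u)$, and the identity in (b) holds for this $u$. Conversely, that identity gives $x'+y\in F(B,u)$ for every $x'\in F(S,u)$. This proves (a). The identity extends to $E(S^*)$ by continuity, and it implies the inclusion in (b). For (c), choose a normal $u\in E(S^*)$ at $y$ by Lemma~\ref{lem_normals} and apply (b).
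\end{proof}

\begin{proposition}\label{prop_generate}
Let $K$ be a b-bounded b-convex body.
\begin{enumerate}[label=(\alph*)]
\item A closed set $S\subseteq K$ generates $K$ if and only if it meets $F(K,u)$ for every $u\in E(K^*)$. In that case it meets every exposed b-face of $K$.
\item Every closed set generating $K$ contains a minimal one (under inclusion), and the same holds for convex bodies generating $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S\ne\emptyset$. The condition in (a) says that $h(S,\cdot)=h(K,\cdot)$ on $E(K^*)$. If $S^*=K^*$, this follows from Lemma~\ref{lem_contact}(b), applied to $S$ and to $K$. Conversely, under this condition every $y\in S^*$ satisfies
$$
\langle u,y\rangle\le h(B,u)-h(S,u)=h(B,u)-h(K,u)=h(K^*,u)\quad\mbox{for } u\in E(K^*).
$$
Then $S^*\subseteq K^*$ by (F1), and $K^*\subseteq S^*$ is trivial. The last claim in (a) follows from Lemma~\ref{lem_contact}(c).

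If all members of a chain of compact sets meet $F(K,u)$, then so does their intersection. Hence (b) follows from (a) and Zorn's lemma.
\end{proof}

\begin{proposition}\label{prop_area}
Let $W$ be a b-bounded convex body and $M=W^*$. Every Borel set $\omega\subseteq E(M)$ satisfies $\tau(M+W,\omega)\subseteq\tau(B,\omega)$ and
\begin{equation}\label{eq_area}
\sigma_M(\omega)+\sigma_W(\omega)\le\sigma_{M+W}(\omega)\le\sigma_B(\omega).
\end{equation}
In particular, $\sigma_M\le\sigma_B$ on all Borel subsets of $\bS$.
\end{proposition}

\begin{proof}
The inclusion is Lemma~\ref{lem_contact}(b). By (F2) it gives the right-hand inequality in \eqref{eq_area}, and the left-hand one is (F3). The last claim holds because $\sigma_M$ is concentrated on $E(M)$.
\end{proof}

\section{Removing normals}

By \eqref{eq_area}, the body $W^*$ has no surface area where $W$ has at least as much as $B$. On a set of small measure this can be achieved by a small body $W$.

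\begin{lemma}\label{lem_small}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\mu$ is a Borel measure on $\bS$ with $\mu(\bS)\le\eta$, then some convex body $W$ satisfies $o\in W\subseteq\varepsilon B$ and $\sigma_W\ge\mu$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis and $v_i=\int\langle u,e_i\rangle\,d\mu(u)\in[-\eta,\eta]$. Denoting Dirac measures by $\delta_u$, put
$$
\nu=\mu+\sum_{i=1}^n\big((2\eta-v_i)\,\delta_{e_i}+2\eta\,\delta_{-e_i}\big).
$$
Then $\int u\,d\nu(u)=o$, each of the points $\pm e_i$ has mass at least $\eta$, and $\nu(\bS)\le(5n+1)\eta$. By (F4), $\nu=\sigma_W$ for a convex body $W$, and we may assume that $o\in W$. Since $h(W,\cdot)\ge0$, (F2) and the isoperimetric inequality yield
$$
\eta\,h(W,\pm e_i)\le\int h(W,u)\,d\nu(u)=n\operatorname{vol}(W)\le c_n\eta^{n/(n-1)},
$$
where $c_n$ depends only on $n$. So $W\subseteq c_n\eta^{1/(n-1)}[-1,1]^n$, and this cube lies in $\varepsilon B$ if $\eta$ is small.
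\end{proof}

We use this to isolate a given compact set of normals from all other normals that matter for ball hulls.

\begin{proposition}\label{prop_remove}
Let $N\subseteq\bS$ be compact with $\sigma_B(N)>0$, and let $\varepsilon\in(0,1)$. There are a convex body $W$ with $o\in W\subseteq\varepsilon B$ and a non-empty compact set $P\subseteq B$ such that, with $M=W^*$,
\begin{enumerate}[label=(\alph*)]
\item $\sigma_M(N)>\frac12\sigma_B(N)$, and in particular $N\cap E(M)\ne\emptyset$,
\item $h(P,u)<h(B,u)$ for all $u\in N$,
\item $h(P,u)=h(B,u)$ for all $u\in E(M)\setminus N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decreasing $\varepsilon$, we may assume that
\begin{equation}\label{eq_eps}
\big(1-(1-\varepsilon)^{n-1}\big)\,\sigma_B(\bS)<\tfrac12\sigma_B(N).
\end{equation}
Take $\eta$ from Lemma~\ref{lem_small}. The compact set $A=\tau(B,N)$ has a relatively open neighborhood $O$ in $\BD(B)$ with $\cH(O\setminus A)\le\eta$. Then $P=\{o\}\cup(\BD(B)\setminus O)$ satisfies (b). Consider the open set
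$$
G=\{u\in\bS\setminus N:h(P,u)<h(B,u)\}.
$$
We have $\tau(B,G)\subseteq O$. A point of $\tau(B,G)\cap A$ has one normal in $G$ and another in $N$, so it is not regular. By (F1) and (F2), $\sigma_B(G)\le\cH(O\setminus A)\le\eta$. Let $W$ be given by Lemma~\ref{lem_small} for the restriction of $\sigma_B$ to $G$.

For $\omega=G\cap E(M)$, inequality \eqref{eq_area} gives
$$
\sigma_M(\omega)+\sigma_W(\omega)\le\sigma_B(\omega)\le\sigma_W(\omega).
$$
Hence $\sigma_M(G)=\sigma_M(\omega)=0$. Being open, $G$ misses the support $E(M)$ of $\sigma_M$. This is (c).

By Proposition~\ref{prop_area}, $\sigma_B-\sigma_M$ is a non-negative measure. Since $M\supseteq(1-\varepsilon)B$, its total mass is at most the left-hand side of \eqref{eq_eps}. This proves (a).
\end{proof}

\begin{lemma}\label{lem_body}
In the situation of Proposition~\ref{prop_remove}, let $r,t>0$ with $r+t=1$ and put $K=\BH(rB+tW)$. Then $K$ is a b-bounded b-convex body, $K^*=tM$, and
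\begin{equation}\label{eq_faces}
rF(B,u)+tF(W,u)\subseteq F(K,u)\quad\mbox{for all } u\in E(K^*)=E(M).
\end{equation}
If $X$ is compact and $P\subseteq X\subseteq B$, then $rX+tW$ generates $K$ if and only if $X$ meets $F(B,u)$ for every $u\in N\cap E(M)$.
\end{lemma}

\begin{proof}
We have $rB+tW\subseteq(r+t\varepsilon)B$, so the first two claims follow from Lemma~\ref{lem_dual}. By Proposition~\ref{prop_generate}(a), $h(K,u)=rh(B,u)+th(W,u)$ for $u\in E(M)$, which gives \eqref{eq_faces}. By the same proposition, $rX+tW$ generates $K$ if and only if $h(X,\cdot)=h(B,\cdot)$ on $E(M)$. On $E(M)\setminus N$ this equality holds by Proposition~\ref{prop_remove}(c).
\end{proof}

Next we construct two convex bodies that have the same ball hull but touch one of its exposed b-faces in disjoint sets. The set $R$ and part (b) below are needed only in Section~\ref{sec_complete}.

\begin{proposition}\label{prop_two}
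Suppose that $B$ is not strictly convex almost everywhere. Then there is a compact set $R$ of regular points of $B$ with the following property. For every $\delta>0$, there are convex bodies $D_1,D_2\subseteq\frac12B$ with $D_1^*=D_2^*$ and a regular point $y_0$ of $D_1^*$, with normal $u_0$, such that
\begin{enumerate}[label=(\alph*)]
\item $h(D_1,u_0)=h(D_2,u_0)>0$ and $F(D_1,u_0)\cap F(D_2,u_0)=\emptyset$,
\item $|y_0-\frac12b_0|<\delta$ for some $b_0\in R\cap F(B,u_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The bodies $D_1$ and $D_2$.} Consider all pairs of disjoint convex bodies $Z_1,Z_2$, each of which is the intersection of $B$ with a closed Euclidean ball of rational center and radius. The countably many compact sets
$$
N=\{u\in\bS: F(B,u)\mbox{ meets both }Z_1\mbox{ and }Z_2\}
$$
cover $N_0$, and $\sigma_B(N_0)>0$. So we can fix a pair with $\sigma_B(N)>0$. By (F1), there is a compact set $R$ of regular points of $B$ with
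\begin{equation}\label{eq_R}
\cH(\BD(B)\setminus R)<\tfrac12\sigma_B(N).
\end{equation}

Let $\delta>0$. For $\varepsilon\in(0,\frac12)$ put $t=\frac1{2(1-\varepsilon)}$ and $r=1-t$. Then $r,t>0$, $r+t\varepsilon=\frac12$, and $r,t\to\frac12$ as $\varepsilon\to0$. We fix $\varepsilon$ so small that
\begin{gather}
(rZ_1+t\varepsilon B)\cap(rZ_2+t\varepsilon B)=\emptyset,\label{eq_disjoint}\\
|t(b-w)-\tfrac12b|<\delta\quad\mbox{for all }b\in B,\ w\in\varepsilon B.\label{eq_close}
\end{gather}
Take $W$, $M$ and $P$ from Proposition~\ref{prop_remove} and define
$$
D_i=r\CONV(P\cup Z_i)+tW\subseteq\tfrac12B,\qquad i=1,2.
$$
Lemma~\ref{lem_body}, applied to $X=\CONV(P\cup Z_i)$, gives $D_1^*=D_2^*=tM$. For $u\in N$ we have $h(P,u)<h(B,u)=h(Z_i,u)$, and therefore
$$
h(D_i,u)=rh(B,u)+th(W,u)>0,\qquad F(D_i,u)=rF(Z_i,u)+tF(W,u).
$$
By \eqref{eq_disjoint}, property (a) holds for every choice of $u_0\in N$.

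\emph{Step 2. The point $y_0$.} By Proposition~\ref{prop_remove}(a) and (F1), $\tau(M,N)$ contains a compact set $Y$ of regular points of $M$ with $\cH(Y)>\frac12\sigma_B(N)$. The normals at the points of $Y$ form a compact set $\omega\subseteq N\cap E(M)$. By Proposition~\ref{prop_area}, $\tau(M+W,\omega)$ is a subset of $\BD(B)$ of measure at least $\sigma_M(\omega)\ge\cH(Y)$. By \eqref{eq_R}, it contains a point $b_0\in R$. Write $b_0=y+w$ with $u_0\in\omega$, $y\in F(M,u_0)$ and $w\in F(W,u_0)$. Then $b_0\in F(B,u_0)$ by Lemma~\ref{lem_contact}(b), and $|ty-\frac12b_0|<\delta$ by \eqref{eq_close}.

Let $y'\in Y$ have the normal $u_0$, and let $\lambda\in(0,1)$. Every normal of $M$ at $(1-\lambda)y+\lambda y'\in F(M,u_0)$ is also a normal at $y'$, so it equals $u_0$. Hence $y_0=t((1-\lambda)y+\lambda y')$ is a regular point of $tM$ with normal $u_0$, and it satisfies (b) if $\lambda$ is small.
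\end{proof}

\section{Minimal representations of ball convex bodies}

We can now say exactly which dimensions of exposed b-faces are needed to recognize the sets that generate a body.

\begin{theorem}\label{thm_faces}
Let $(\bR^n,\|\cdot\|)$ be a generalized Minkowski space with unit ball $B$, and let $k\in\{0,\dots,n-1\}$. The following are equivalent:
\begin{enumerate}[label=(\Roman*)]
\item $d(B)\le k$.
\item For every b-bounded b-convex body $K$, a set $S\subseteq K$ generates $K$ if and only if $\CL(S)$ meets every convex exposed b-face of $K$ of dimension at most $k$.
\item For every b-bounded b-convex body $K$, a set $S\subseteq K$ generates $K$ if and only if $\CL(S)$ meets every exposed b-face of $K$ of dimension at most $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' parts of (II) and (III) always hold by Proposition~\ref{prop_generate}(a). In particular, (II) implies (III).

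(I)$\Rightarrow$(II): By Proposition~\ref{prop_area}, $\sigma_{K^*}(N_k)\le\sigma_B(N_k)=0$. So the set $Y$ of regular points of $K^*$ whose normal is not in $N_k$ has full measure in $\BD(K^*)$, and it is dense there. If points of $Y$ converge to a regular point, then their normals converge to the normal at that point. Hence the set $U$ of normals at points of $Y$ is dense in $E(K^*)$.

Let $u\in U$. By Lemma~\ref{lem_contact}(a), the convex set $F(K,u)$ is an exposed b-face of $K$. By Lemma~\ref{lem_contact}(b), it has a translate in $F(B,u)$, so its dimension is at most $k$. If $\CL(S)$ meets all these faces, then $h(\CL(S),\cdot)=h(K,\cdot)$ on $U$ and, by continuity, on $E(K^*)$. Now $S$ generates $K$ by Proposition~\ref{prop_generate}(a).

(III)$\Rightarrow$(I): If (I) fails, there is a compact set $N\subseteq N_k$ with $\sigma_B(N)>0$. Apply Proposition~\ref{prop_remove} and Lemma~\ref{lem_body} with $\varepsilon=r=t=\frac12$, and put
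$$
K=\BH\left(\tfrac12B+\tfrac12W\right),\qquad S=\tfrac12P+\tfrac12W.
$$
By Lemma~\ref{lem_body} and Proposition~\ref{prop_remove}(a) and (b), $S$ does not generate $K$.

Let $\Phi$ be an exposed b-face of $K$ of dimension at most $k$. By Lemma~\ref{lem_contact}(c) and \eqref{eq_faces}, $\Phi\supseteq\frac12F(B,u)+\frac12F(W,u)$ for some $u\in E(M)$. Then $\dim F(B,u)\le k$, so $u\notin N$. By Proposition~\ref{prop_remove}(c), $P$ meets $F(B,u)$, and therefore $S$ meets $\Phi$. Thus (III) fails.
\end{proof}

Since (I) is always true for $k=n-1$, the criterion of \cite[Theorem~3]{JMR} holds without symmetry, and only convex exposed b-faces have to be tested. The other end of the scale, $k=0$, leads to our main result.

\begin{theorem}\label{thm_points}
Let $(\bR^n,\|\cdot\|)$ be a generalized Minkowski space with unit ball $B$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
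\item $B$ is strictly convex almost everywhere.
\item Every b-bounded b-convex body $K$ satisfies $K=\BH(\BEXP(K))$.
\item For every b-bounded b-convex body $K$, there is exactly one minimal closed set generating $K$.
\item For every b-bounded b-convex body $K$, there is exactly one minimal convex body generating $K$.
\end{enumerate}
If these conditions hold, then $S\subseteq K$ generates $K$ if and only if $\BEXP(K)\subseteq\CL(S)$, and the sets in {\rm(iii)} and {\rm(iv)} are $\CL(\BEXP(K))$ and $\CL(\CONV(\BEXP(K)))$.
\end{theorem}

\begin{proof}
Under (i), Theorem~\ref{thm_faces} with $k=0$ says that $S\subseteq K$ generates $K$ if and only if $\BEXP(K)\subseteq\CL(S)$. This gives (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv): By Proposition~\ref{prop_generate}(a), every closed set generating $K$ contains $\BEXP(K)$. So (ii) shows that $\CL(\BEXP(K))$ is the smallest closed set, and $\CL(\CONV(\BEXP(K)))$ the smallest convex body, that generates $K$.

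(iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i): By Proposition~\ref{prop_generate}(b), each of (iii) and (iv) implies that the intersection of two convex bodies generating $K$ again generates $K$. Suppose that (i) fails, and take $D_1$, $D_2$ and $u_0$ from Proposition~\ref{prop_two}. Then $K=\BH(D_1)=\BH(D_2)$ is b-bounded and $u_0\in E(K^*)$. By Proposition~\ref{prop_generate}(a), $D_i\cap F(K,u_0)=F(D_i,u_0)$ for $i=1,2$. Hence $D_1\cap D_2$ misses $F(K,u_0)$ and does not generate $K$.
\end{proof}

The restriction to b-bounded bodies cannot be removed: in a Minkowski space, the other b-convex bodies have no b-exposed points \cite[Proposition~3]{JMR}. For $n=2$, condition (i) is strict convexity, since a segment has positive length. The next two examples show how it differs in higher dimensions.

\begin{example}
Let $n\ge3$, let $e\in\bR^{n-1}$ with $|e|=1$, and consider the symmetric unit ball
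$$
B=\{(\xi,z)\in\bR\times\bR^{n-1}:\xi^2+|z-e|+|z+e|\le3\}.
$$
On a segment in $\BD(B)$ each of the three convex summands is affine. Hence $\xi$ is constant and $z$ moves on the line through $e$ and $-e$. For $z=se$ we have $|z-e|+|z+e|=2\max\{1,|s|\}$. So the only maximal segments in $\BD(B)$ are $\{\pm1\}\times[-e,e]$. This norm is not strictly convex, but all statements of Theorem~\ref{thm_points} hold.
\end{example}

\begin{example}
Let $n\ge3$, and let $Z=-Z$ be a compact nowhere dense subset of $\mathbb{S}^{n-2}\subseteq\bR^{n-1}$ of positive $(n-2)$-dimensional measure. Choose an even $C^\infty$ function $g$ on $\bR^{n-1}$ with zero set $Z$. On $\Omega=\{(x,\zeta)\in\bR^{n-1}\times\bR:|x|\le2,\ |\zeta|\le1\}$, the second derivative of $g(x)^2\zeta^2$ in direction $(v,\lambda)$ is
$$
2g^2\lambda^2+8g\lambda\zeta\,\partial_vg+2\zeta^2\big((\partial_vg)^2+g\,\partial_v^2g\big)\ge g^2\lambda^2-c|v|^2
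$$
for some constant $c>0$. So that of $f(x,\zeta)=|x|^2+g(x)^2\zeta^2/c$ is at least $|v|^2+g^2\lambda^2/c$, and
$$
B=\left\{(x,\zeta)\in\Omega:f(x,\zeta)+16\max\{|\zeta|-\tfrac12,0\}^2\le1\right\}\subseteq\INT(\Omega)
$$
is a symmetric unit ball. On a segment in $\BD(B)$ the function $f$ is affine, which forces $v=o$ and $x\in Z$. Hence the segments in $\BD(B)$ cover exactly $Z\times[-\frac12,\frac12]$. This set is closed and nowhere dense in $\BD(B)$, as radial projection onto $\bS$ shows, but it has positive measure. Thus an open dense subset of $\BD(B)$ consists of exposed points, and yet all statements (i)--(iv) fail.
\end{example}

\section{An application to complete sets}\label{sec_complete}

Now let $B=-B$. A bounded non-empty set is \emph{complete} if adding any further point increases its diameter, measured in $\|\cdot\|$. A \emph{completion} of $S$ is a complete superset of $S$ with the same diameter. A problem from \cite{MPS}, as quoted in \cite[Section~7]{JMR}, asks for the minimal convex bodies whose unique completion is a given complete set $C$. One may assume that $\DIAM(C)=1$. Then $C$ is a b-bounded b-convex body, and by \cite[Proposition~4]{JMR} every convex body $K\subseteq C$ satisfies
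\begin{equation}\label{eq_completion}
C\mbox{ is the unique completion of }K\quad\Longleftrightarrow\quad\BH(K)=C.
\end{equation}
Although complete sets are very special b-convex bodies, they suffice to detect the condition of Theorem~\ref{thm_points}.

\begin{theorem}\label{thm_complete}
Let $(\bR^n,\|\cdot\|)$ be a Minkowski space with unit ball $B$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $B$ is strictly convex almost everywhere.
\setcounter{enumi}{4}
\item Every complete set $C$ of diameter $1$ satisfies $C=\BH(\BEXP(C))$.
\item For every complete set $C$ of diameter $1$, there is exactly one minimal convex body whose unique completion is $C$.
\end{enumerate}
If these conditions hold, then the body in {\rm(vi)} is $\CL(\CONV(\BEXP(C)))$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm_points} gives (i)$\Rightarrow$(v). Under (v), $\CL(\CONV(\BEXP(C)))$ is the smallest convex body generating $C$ by Proposition~\ref{prop_generate}(a), so (vi) and the last claim follow from \eqref{eq_completion}.

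For (vi)$\Rightarrow$(i), suppose that (i) fails. By \eqref{eq_completion} and Proposition~\ref{prop_generate}(b), it is enough to find a complete set $C$ of diameter $1$ and two convex bodies generating $C$ whose intersection does not generate $C$. Note that $-S^*$ consists of the points at distance at most $1$ from all points of $S$.

\emph{Step 1. An initial set of diameter at most $1$.} Let $R$ be as in Proposition~\ref{prop_two}. Suppose that $b\in R$ has the normal $u$ and that $z\in B$ satisfies $\langle u,z\rangle\le0$. Then $\|b+z\|<2$. Indeed, otherwise a normal of $B$ at $\frac12(b+z)$ would be a normal at both $b$ and $z$. It would equal $u$, and this would give $\langle u,z\rangle=h(B,u)>0$. The triples $(b,u,z)$ under consideration form a compact set. Hence there is $\rho\in(0,\frac14]$ such that all of them satisfy
\begin{equation}\label{eq_margin}
\|\tfrac12b+\tfrac12z\|\le1-2\rho.
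\end{equation}
Apply Proposition~\ref{prop_two} with $\delta$ so small that (b) implies $\|y_0-\frac12b_0\|\le\rho$. Put
\begin{gather*}
M=D_1^*=D_2^*,\qquad T=M\cap(y_0+\rho B),\\
H=\{x\in\bR^n:\langle u_0,x\rangle\le0\},\qquad L=\tfrac12B\cap H.
\end{gather*}
Every $y\in T$ satisfies $\|y-\frac12b_0\|\le2\rho$. This gives $T+L\subseteq B$ by \eqref{eq_margin}. It also gives $\langle u_0,y\rangle\ge(\frac12-2\rho)h(B,u_0)\ge0$, so that $-T\subseteq H$. Moreover, $L\subseteq-M$ because $D_1\subseteq\frac12B$, and both $L$ and $T$ have diameter at most $1$. Consequently, $L\cup(-T)$ is a subset of $H\cap(-M)$ of diameter at most $1$.

\emph{Step 2. The complete set.} By Zorn's lemma, there is a maximal set $Q$ with
$$
L\cup(-T)\subseteq Q\subseteq H\cap(-M)\quad\mbox{and}\quad\DIAM(Q)\le1.
$$
Define
\begin{equation}\label{eq_C}
C=(-M)\cap(-Q^*)=-(D_1\cup Q)^*=-(D_2\cup Q)^*.
\end{equation}
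The sets $D_i\cup Q$ have diameter at most $1$, so they are contained in $C$. The maximality of $Q$ gives $C\cap H=Q$; in particular, $Q$ is compact. If $x\in C\setminus H$, then $-x/(2\|x\|)\in L\subseteq Q$, whence $\|x\|+\frac12\le1$. Thus $C\subseteq Q\cup\frac12B$.

Given two points of $C$, either one of them lies in $Q$ or both lie in $\frac12B$. In both cases their distance is at most $1$. Therefore
$$
C\subseteq-C^*\subseteq-(D_1\cup Q)^*=C,
$$
that is, $C=-C^*$. The point $-y_0\in Q$ has distance $1$ from the points of $\Phi(D_1,y_0)\ne\emptyset$, so $\DIAM(C)=1$. Every point outside $C=-C^*$ has distance larger than $1$ from some point of $C$. Hence $C$ is complete.

\emph{Step 3. Two convex bodies generating $C$.} By \eqref{eq_C}, the convex bodies $K_i=\CONV(D_i\cup Q)$, $i=1,2$, satisfy $K_i^*=-C=C^*$, so they generate $C$. Since $T\subseteq C^*\subseteq M$, the bodies $C^*$ and $M$ coincide in a neighborhood of $y_0$. Thus $y_0$ is a regular point of $C^*$ with normal $u_0$, and $u_0\in E(C^*)$. Proposition~\ref{prop_generate}(a), together with $Q\subseteq H$ and $h(D_i,u_0)>0$, now yields
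$$
K_i\cap F(C,u_0)=F(K_i,u_0)=F(D_i,u_0),\qquad i=1,2.
$$
These two sets are disjoint by Proposition~\ref{prop_two}(a). So $K_1\cap K_2$ misses $F(C,u_0)$ and does not generate $C$.
\end{proof}

\section{Open questions}

\subsection{Typical bodies}
If $d(B)>0$, then \eqref{eq_main} fails for some b-bounded b-convex bodies, but our counterexamples are specially constructed. For which unit balls does \eqref{eq_main} still hold for most such bodies, in the sense of Baire category?

\subsection{Infinite dimensions}
Both our condition and our proofs depend on surface area measures. Which Banach spaces have the property that the ball hull of every compact b-bounded set is generated by its b-exposed points?

\end{document}
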